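\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Spa}{\on{Spa}}\nc{\Spd}{\on{Spd}}\nc{\Spec}{\on{Spec}}
\nc{\Sht}{\mathrm{Sht}}\nc{\Bun}{\mathrm{Bun}}\nc{\Gr}{\mathrm{Gr}}
\nc{\Lat}{\mathrm{Lat}}\nc{\GL}{\mathrm{GL}}\nc{\Aut}{\on{Aut}}
\nc{\RHom}{\on{RHom}}\nc{\dimt}{\on{dim.trg}}\nc{\diag}{\on{diag}}
\nc{\calG}{\mathcal G}\nc{\calE}{\mathcal E}\nc{\calP}{\mathcal P}
\nc{\calQ}{\mathcal Q}\nc{\calV}{\mathcal V}\nc{\calW}{\mathcal W}
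\nc{\calY}{\mathcal Y}\nc{\calO}{\mathcal O}\nc{\calM}{\mathcal M}
\nc{\calK}{\mathcal K}\nc{\calJ}{\mathcal J}\nc{\calR}{\mathcal R}
\nc{\bbB}{\mathbb B}\nc{\bbW}{\mathbb W}\nc{\bbZ}{\mathbb Z}
\nc{\bbQ}{\mathbb Q}\nc{\bbF}{\mathbb F}\nc{\bbN}{\mathbb N}
\nc{\bbD}{\mathbb D}\nc{\bfA}{\mathbf A}
\nc{\frakh}{\mathfrak h}\nc{\fraka}{\mathfrak a}
\nc{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Cohomological local models for stacks of $p$-adic shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason proved that the stack of $p$-adic shtukas with one leg and parahoric level is representable in locally spatial diamonds over $\Bun_G$. We prove that it is cohomologically smooth over the product of $\Bun_G$ with a truncated local Hecke stack. Both statements are proved for every smooth affine group scheme and any number of legs, which may collide or lie in the special fiber. We also show that the stronger conjecture that formal neighborhoods in moduli spaces of shtukas are isomorphic to formal neighborhoods in local models fails for $\GL_2$.
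\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the local geometry of Drinfeld's shtukas follows from the fact that Frobenius has zero differential. This fact makes a stack of global shtukas smooth over a truncated local Hecke stack \cite{Var04}, \cite[Proposition 2.8]{Laf18}. Its intersection complexes and nearby cycles can therefore be read off from an affine Grassmannian.

The $p$-adic shtukas of Scholze and Weinstein \cite{SW20} are defined by the same recipe, but over perfectoid spaces, where there are no differentials. Even the basic finiteness properties of their integral moduli are recent. For a parahoric model $\calG$ of a reductive group $G$ and one leg bounded by $\mu$, Gleason \cite[Theorem 1.1]{Gle26} proves three statements. First, the special Newton polygon map
\[\sigma:\Sht_{\calG,\mu}\to\Bun_G\]
is \emph{fdcs}: representable in locally spatial diamonds, compactifiable, and locally of finite $\dimt$. Second, $\Sht_{\calG,\mu}$ is an Artin v-stack. Third, the fibers $\Sht_{\calG,\mu}(b)$ of $\sigma$ are locally spatial kimberlites.

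\subsection{Why ask for more than representability?}
Gleason's theorem gives the functor $\sigma_!$, on which the comparison of local Langlands categories in \cite{GHILZ26} is built. It does not describe the dualizing complex of $\sigma$, nor does it say which sheaves are locally acyclic or how to compute nearby cycles. For this one needs a local model theorem.

When the legs lie in the generic fiber, the \'etale period maps of \cite[Lecture 23]{SW20} provide one. Over perfect schemes there are the truncated shtukas of Xiao and Zhu \cite{XZ17}. On the integral moduli space, for general $\mu$, the closest result that we know is \cite[Theorem 3]{Gle21}. It relates the formal neighborhood of a closed point of $\Sht_{\calG,\mu}(b)$ to one in the local model by two torsors under an infinite-dimensional group.

\subsection{The main result.}
Let $E$ be a non-Archimedean local field, of either characteristic, with ring of integers $O_E$, uniformizer $\pi$ and residue field $\bbF_q$ of characteristic $p$. Fix a prime $\ell\neq p$ and a finite set $I$. Let $\calG$ be any smooth affine group scheme over $O_E$, with generic fiber $G$. We do not assume that $G$ is reductive or that the fibers of $\calG$ are connected.

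Let $\Gr_\calG\to(\Spd O_E)^I$ be the Beilinson--Drinfeld Grassmannian and $L^+\calG$ the positive loop group. If $\xi$ is an equation of the sum of the legs, let $L^m\calG$ be the quotient of $L^+\calG$ given by reduction modulo $\xi^m$. Fix a closed embedding $\calG\to\GL_n$ with quasi-affine quotient \cite[Proposition 1.3]{PR08}. Let $\Gr_{\le N}\subseteq\Gr_\calG$ be the locus where the modification and its inverse, viewed in $\GL_n$, become regular after multiplication by $\xi^N$.

A \emph{bound of level $m\geq1$} consists of a small v-sheaf $\Delta\to(\Spd O_E)^I$ and a closed $L^+\calG$-stable subsheaf
\[Z\subseteq\Gr_{\le N}\times_{(\Spd O_E)^I}\Delta,\]
for some $N$, on which $L^+\calG$ acts through $L^m\calG$. The last condition is automatic if $m\ge 2N$. Let $\Sht_{\calG,Z}\to\Delta$ be the stack of $\calG$-shtukas whose modification lies in $Z$. Completion along the legs gives a map $\epsilon:\Sht_{\calG,Z}\to[L^m\calG\backslash Z]$.

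\begin{theorem}\label{main}
Let $Z$ be a bound of level $m$.
\begin{enumerate}
\item The map $\Sht_{\calG,Z}\to\Bun_G\times\Delta$ is partially proper and fdcs.
\item The map
\[(\sigma,\epsilon):\Sht_{\calG,Z}\to\Bun_G\times[L^m\calG\backslash Z]\]
is partially proper, fdcs, and $\ell$-cohomologically smooth of dimension $m|I|\dim G$.
\end{enumerate}
\end{theorem}

In the next statement the coefficients are any $\bbZ/\ell^a\bbZ$-algebra, and ULA means universally locally acyclic.

\begin{corollary}\label{cor}
Suppose that $G$ is connected reductive and that $\Delta\to\ast$ is representable in locally spatial diamonds.
\begin{enumerate}
\item $\Sht_{\calG,Z}$ is an Artin v-stack.
\item If a complex on $[L^m\calG\backslash Z]$ is ULA over $\Delta$, then its pullback by $\epsilon$ is ULA over $\Bun_G\times\Delta$. For reductive $\calG$ this applies to the Satake sheaves.
\item If $Z\to\Delta$ is cohomologically smooth of dimension $d$, then so is the map $\Sht_{\calG,Z}\to\Bun_G\times\Delta$.
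\item For every map $j:\Delta'\to\Delta$ of small v-stacks, the base change map $\epsilon^*j_*\to j_*\epsilon^*$ is an isomorphism, on $\Sht_{\calG,Z}$ and on each fiber $\Sht_{\calG,Z}(b)$. Hence $\epsilon^*$ commutes with iterated nearby cycles.
\end{enumerate}
\end{corollary}

\begin{remark}
Take one leg, $\calG$ parahoric, and $Z$ the local model $\calM_{\calG,\mu}$ of \cite{AGLR22}. Then Theorem \ref{main}(1) and Corollary \ref{cor}(1) give the first two statements of Gleason's theorem. We neither use nor extend the third. As far as we know, Theorem \ref{main}(2) is new already for $\GL_n$ and one non-minuscule leg.
\end{remark}

\begin{remark}
A statement of the type of Corollary \ref{cor}(4) is one of the two hypotheses in Fu's work on depth-zero parameters \cite[Assumption 1.0.1]{Fu26}. We do not check here the particular variant that is needed there. Fu reports that Gleason, Yang and Zhu are preparing a proof of a version of that hypothesis. We have not seen their work.
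\end{remark}

\subsection{The methods.}
The outline is that of the Jacobian criterion of Fargues and Scholze \cite[\S IV.4]{FS21}: prove a lifting property, deduce that the constant sheaf is ULA, and identify the dualizing complex. That criterion concerns the Fargues--Fontaine curve, so it does not see the locus $\pi=0$, and each step needs a different argument.

The lifting property comes from an iteration that converges because Frobenius raises small norms to the $q$-th power. To pass to local acyclicity we prove a general criterion, Proposition \ref{ula}, which needs no embedding into a finite-dimensional smooth space. Its proof is modeled on Mathew's criterion for a functor to be left Kan extended from smooth algebras \cite[Appendix A]{EHKSY20}.

For the dualizing complex we use two torsors, as in \cite[Theorem 3]{Gle21}. They come from two actions of one group, by translation and by Frobenius conjugation. The new point is that on a ball of radius $\delta$ these actions agree up to an error of size $\delta^q$. Comparing the two quotients one scale at a time identifies their local cohomology.

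Representability is proved directly. As in \cite{Gle26}, we first prove spatiality and then find quasi-pro-\'etale points by using the generic Newton polygon.

\subsection{Formal neighborhoods and local models.}
For global shtukas more is true: the moduli space is \'etale locally isomorphic to its local model. In this spirit, \cite[Conjecture 1]{Gle21} predicts that the formal neighborhood of each closed point of the reduced locus of $\Sht_{\calG,\mu}(b)$ is isomorphic to a formal neighborhood in $\calM_{\calG,\mu}$. This is known in many minuscule cases, listed in the introduction of \cite{Gle21}, and it is expected there for all $\mu$. Our second theorem shows that Theorem \ref{main} cannot be strengthened in this way.

\begin{theorem}\label{counter}
Let $E=\bbQ_p$, $\calG=\GL_2$, $\mu=(1,-1)$ and $b=\diag(p^{-1},p)$. Let $x$ be the point of the affine Deligne--Lusztig variety given by the standard lattice. Then the formal neighborhood of $x$ in $\Sht_{\calG,\mu}(b)$ is not isomorphic over $\Spd\breve\bbZ_p$ to the formal neighborhood in $\calM_{\calG,\mu}$ of any closed point of its reduced locus.
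\end{theorem}

\section{Notation}\label{notation}

All v-stacks are small and live over $\ast=\Spd\overline\bbF_q$. We use the six functors of \cite{Sch17}, with their $\infty$-categorical enhancement \cite{Man22}. All functors are derived, and $\Lambda=\bbF_\ell$.

We work over an affinoid perfectoid space $S$ with a pseudo-uniformizer $\varpi$. The letter $T=\Spa(A,A^+)$ denotes an affinoid perfectoid space over $S$. We give $A$ the spectral norm with $|\varpi|=1/q$. A \emph{radius} is a number $r\in(0,1)$ of the form $|\varpi_r|$ with $\varpi_r\in\varpi^{\bbZ[1/p]}$.

Let $\bbW$ denote the $O_E$-Witt vectors and $\varphi$ their Frobenius. We view
\[\calY_T=\Spa\bbW(A^+)\setminus V([\varpi])\]
as an open unit disc with coordinate $\pi$. Its Gauss norms satisfy
\[\Big|\sum[a_i]\pi^i\Big|_r=\sup_i|a_i|r^i,\qquad|\varphi(f)|_{r^q}=|f|_r^q.\]
For an interval $J\subseteq[0,1)$, the words ``over $J$'' refer to the part of $\calY_T$ where $|\pi|\in J$. If $J$ is compact, $B_J=B_J(T)$ is the Banach ring of functions over $J$, and $B_r=B_{[r,r]}$. We write $B_{[r,1)}$ for the ring of \emph{bounded} functions over $[r,1)$, and $\bfA=\bbW(A^\circ)[1/[\varpi]]$ for the ring of bounded functions on $\calY_T$. In all cases the norm is $\|f\|=\sup_{s}|f|_s$. The norm of a matrix is the maximum of the norms of its entries.

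We use the following standard facts \cite[\S5.1]{KL15}, \cite[\S II.1]{FS21}, \cite[\S19.5]{SW20}, where $J$ is compact.
\begin{itemize}
\item The \emph{Laurent polynomials}, meaning finite sums $\sum[a_i]\pi^i$ (with $i\geq0$ if $0\in J$), are dense in $B_J$. So each $f\in B_J$ is a convergent series of Laurent polynomials of norm at most $\|f\|$. The function $t\mapsto\|f_t\|$ is continuous on $|T|$, with maximum $\|f\|$.
\item $B_{[0,r]}=\{\sum_{i\ge0}[a_i]\pi^i\in\bbW(A):|a_i|r^i\to0\}$, and this ring embeds isometrically in $B_r$.
\item If $T$ is a geometric point, $B_J$ is a principal ideal domain. Its maximal ideals have the form $(\pi-[a])$, and its residue fields are untilts of $A$.
\item $\calG$-torsors over $J$ are the same as $\calG$-torsors on $\Spec B_J$, and they satisfy v-descent. Torsors can be viewed as exact tensor functors from representations of $\calG$ to vector bundles.
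\end{itemize}

Given legs $S\to(\Spd O_E)^I$, we can choose $\varpi$ and equations $\xi_i\in\bbW(\calO^+(S))$ of the legs with $\xi_i\equiv\pi\bmod[\varpi]$. Then $\xi=\prod\xi_i$ is a unit in $B_{[r,1)}$ for $r>1/q$. A \emph{shtuka} over $T$ is a $\calG$-torsor $\calP$ on $\calY_T$ with an isomorphism $\Phi:\varphi^*\calP\dashrightarrow\calP$ away from $\xi=0$ that is meromorphic along $\xi=0$. We view points of $\Bun_G$ as $\varphi$-equivariant torsors over $(0,1)$. The map $\sigma$ takes the germ of $(\calP,\Phi)$ as $|\pi|\to1$.

The group $L^m\calG\to(\Spd O_E)^I$ is partially proper, fdcs, and cohomologically smooth of dimension $m|I|\dim G$ \cite[Proposition VI.1.12]{FS21}.

\section{The extension property}

This section gives a criterion for cohomological smoothness. It does not involve shtukas. The following is a variant of formal smoothness \cite[Definition IV.3.1]{FS21}.

\begin{definition}
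A map $T_0\to T$ of affinoid perfectoid spaces over $S$ is a \emph{strict closed immersion} if $\calO^+(T)\to\calO^+(T_0)$ is surjective. A v-sheaf $X$ over $S$ has the \emph{extension property} if, for each such map, every $S$-map $T_0\to X$ extends to a rational neighborhood of $T_0$ in $T$.
\end{definition}

Every open neighborhood of $T_0$ contains a rational one, so the property passes to open subsheaves.

For a set $\calJ$, let $\bbB^\calJ$ be the affinoid perfectoid space over $S$ representing $T\mapsto(A^+)^\calJ$. We call its rational subsets \emph{elementary}. Every $T$ has a strict closed immersion into $\bbB^{A^+}$. Hence, if $X$ has the extension property, every map $T\to X$ factors through an elementary space.

Elementary spaces are universally open over $S$, because they are pulled back from open subsets of finite-dimensional balls. For a locally spatial diamond $Y$ over $S$, the projection $g:\bbB^\calJ\times_SY\to Y$ satisfies
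\begin{equation}\label{homotopy}
M\simeq g_*g^*M\qquad\text{for $M$ bounded below.}
\end{equation}
For finite $\calJ$ this holds over any v-sheaf $Y$, since $g$ is smooth and $g_!g^!\Lambda=\Lambda$. The general case follows by passing to the limit \cite[Proposition 14.9]{Sch17}.

\begin{lemma}\label{open}
If $X$ has the extension property, then the sheaf-theoretic image of $X\to S$ is an open subsheaf.
\end{lemma}
\begin{proof}
It is a union of images of elementary spaces. Each of these is quasicompact and open over $S$, so it is a v-cover of an open subset of $S$.
\end{proof}

\subsection{Local acyclicity}

\begin{proposition}\label{ula}
If $f:X\to S$ is fdcs and has the extension property, then $\Lambda$ is ULA over $S$.
\end{proposition}
\begin{proof}
The claim is local on $X$, so assume $\dimt f<\infty$. Put $\omega=f^!\Lambda$. For a v-sheaf $T$ over $S$, let $f_T:X_T\to T$ be the base change of $f$, and let
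\[\beta_T:\omega|_{X_T}\to f_T^!\Lambda\]
be the natural map. By \cite[Theorem IV.2.23]{FS21}, $\Lambda$ is ULA if and only if $\beta_X$ is an isomorphism.

\step{Step 1: $\beta_U$ is an isomorphism for elementary $U$.}
We may assume $U=\bbB^\calJ$. Both sides are bounded below, so it suffices to compare sections over a qcqs separated \'etale $V\to X_U$. There is a projection $g:U\to U_0$ onto a finite-dimensional ball such that $V$ is pulled back from an \'etale $V_0\to X_{U_0}$ \cite[Proposition 11.23]{Sch17}. Let $M$ be the $!$-pushforward of $\Lambda$ from $V_0$ to $U_0$. By proper base change, the map on sections is
\[R\Gamma(V,\omega)\to\RHom(g^*M,\Lambda).\]
By \eqref{homotopy} this is the map $R\Gamma(V_0,\omega)\to\RHom(M,\Lambda)$ induced by $\beta_{U_0}$. It is an isomorphism because $U_0\to S$ is cohomologically smooth \cite[Proposition 23.16]{Sch17}.

\step{Step 2: pushouts.}
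Let $T_1\leftarrow T_0\to T_2$ be strict closed immersions, with $T_i=\Spa(A_i,A_i^+)$. The pair $(A_1\times_{A_0}A_2,\,A_1^+\times_{A_0^+}A_2^+)$ is perfectoid. Call its adic spectrum $T$. The maps $T_i\to T$ are strict closed immersions, $T_1\sqcup T_2\to T$ is a v-cover, and $T_1\times_TT_2=T_0$. Hence $T$ is the pushout in v-sheaves.

\step{Step 3: cofinality.}
Fix a cutoff cardinal that is large enough for $X$. For an affinoid perfectoid $T\to X$, consider the category of factorizations $T\to U\to X$ with $U$ elementary. We claim that it is weakly contractible. It suffices to show that every diagram $(U_i)_{i\in P}$ in it, indexed by a finite poset, is null-homotopic.

We build a diagram $(U'_i)$ mapping to $(U_i)$ with the following property. For each downward closed $Q\subseteq P$, the colimit $L_Q$ of $(U'_i)_{i\in Q}$ in v-sheaves under $T$ is affinoid perfectoid, and the maps between the $L_Q$ are strict closed immersions. Start with $L_\emptyset=T$. Let $i$ be minimal among the indices not yet treated, and put
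\[L=L_{\{j<i\}},\qquad U'_i=U_i\times_S\bbB^{\calO^+(L)}.\]
Then $L\to U'_i$ is a strict closed immersion, and $L_{Q\cup\{i\}}$ is the pushout of $L_Q\leftarrow L\to U'_i$. By Step 2 the property is preserved.

At the end, the extension property factors $L_P\to X$ through an elementary $U$. The maps $U_i\leftarrow U'_i\to U$ give the null-homotopy. By \cite[Theorem 4.1.3.1]{Lur09}, elementary spaces are therefore cofinal among affinoid perfectoid spaces over $X$.

\step{Step 4.}
Let $M$ be a complex on $X\times_SX$. For $T\to X$, applying $\RHom(M|_{X_T},-)$ to $\beta_T$ gives a map
\[\RHom(M|_{X_T},\omega|_{X_T})\to\RHom((f_{X,!}M)|_T,\Lambda),\]
natural in $T$. Both sides satisfy v-hyperdescent \cite[\S17]{Sch17}. Their values at $X$ are thus the limits of their values at affinoid perfectoid spaces over $X$. By Step 3 we may take these limits over elementary spaces only, where the map is an isomorphism by Step 1. As $M$ is arbitrary, $\beta_X$ is an isomorphism.
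\end{proof}

\subsection{Smoothness}

\begin{proposition}\label{criterion}
Let $f:X\to S$ be separated and fdcs, with the extension property. Suppose that for every geometric point $x:\Spa(C,O_C)\to X$ we have
\[R\Gamma_x(X\times_S\Spa(C,O_C),\Lambda)\simeq\Lambda[-2d].\]
Then $f$ is $\ell$-cohomologically smooth of dimension $d$.
\end{proposition}
\begin{proof}
By Proposition \ref{ula}, $\Lambda$ is ULA. Therefore $\omega=f^!\Lambda$ commutes with base change, is ULA and hence overconvergent, and satisfies $R\mathcal Hom(\omega,\omega)=\Lambda$ \cite[IV.2.4, IV.2.15, IV.2.25]{FS21}. It remains to show that $\omega$ is locally $\Lambda[2d]$ \cite[Proposition IV.2.33]{FS21}.

On the fiber over $\Spa(C,O_C)$ we have
\[x^!\Lambda=\RHom(x^*\omega,x^!\omega)=\RHom(x^*\omega,\Lambda).\]
So $x^*\omega\simeq\Lambda[2d]$. By overconvergence, $\omega=L[2d]$ for an \'etale sheaf $L$ with one-dimensional stalks.

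Let $s$ be a section of $L$ over an \'etale $V\to X$. Let $i:F\to V$ be its support and $j$ the open complement. The map $i_*\Lambda\oplus j_!j^*L\to L|_V$ induced by $s$ is an isomorphism on stalks. The projector onto the first summand is an element of $\on{End}(L|_V)=H^0(V,\Lambda)$. Hence $F$ is open, and $s$ trivializes $L$ on it. Such $F$ cover $X$.
\end{proof}

\section{Torsors on the disc}

\subsection{Functions and lifting}

\begin{lemma}\label{additive}
Let $r$ be a radius and $f\in B_r(T)$.
\begin{enumerate}
\item We can write $f=f_++f_-$ with $f_+\in B_{[0,r]}$ and $f_-\in B_{[r,1)}$, both of norm at most $|f|_r$.
\item The subfunctors of $T$ on which $f=0$, respectively $f\in B_{[0,r]}$, are closed.
\item If $f$ extends over $(0,r]$ and $|f|_s$ is bounded along a sequence $s\to0$, then $f\in B_{[0,r]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $f$ as a series of Laurent polynomials and separate the terms with $i\geq0$ from those with $i<0$.

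Let $\nu(f)$ be the distance from $f$ to $B_{[0,r]}$. For a Laurent polynomial it equals $\max_{i<0}|a_i|r^i$, since adding an element of $\bbW(A)$ does not change the coefficients with $i<0$. By approximation, $t\mapsto\nu(f_t)$ is continuous with maximum $\nu(f)$, just as for the norm. This gives (2). In the situation of (3), approximation gives $\nu(f)\le(s/r)|f|_s$, so $\nu(f)=0$.
\end{proof}

\begin{lemma}\label{lifting}
Let $T_0\to T$ be a strict closed immersion and let $J$ be compact.
\begin{enumerate}
\item Every $f\in B_J(T_0)$ has a lift to $B_J(T)$ of norm at most $q\|f\|$.
\item Let $V$ be a smooth quasi-affine scheme over $B_J(T)$. Every point of $V(B_J(T_0))$ extends to a rational neighborhood of $T_0$. The same holds modulo $\xi^m$, and an extension modulo $\xi^m$ can be prescribed in advance.
\item Every $\calG$-torsor over $B_J(T_0)$ extends to a rational neighborhood of $T_0$.
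\end{enumerate}
\end{lemma}
\begin{proof}
For (1), lift the coefficients of Laurent polynomials.

Let $B^\dagger=\varinjlim B_J(T')$, where $T'$ runs over the rational neighborhoods of $T_0$, and let $\fraka$ be the kernel of the surjection $B^\dagger\to B_J(T_0)$. By continuity of norms, an element of $\fraka$ has arbitrarily small norm on small $T'$. So $(B^\dagger,\fraka)$ is a henselian pair by Hensel's lemma. The same is then true of its reduction modulo $\xi^m$, and of $(B^\dagger,\fraka\cap(\xi^m))$.

Points of smooth affine schemes lift along henselian pairs. The quasi-affine case follows, since points of a union $\bigcup D(f_i)$ lift to the affine scheme $\{\sum f_ig_i=1\}$, which is smooth over it. This proves (2). For (3), lift the associated projective module, and then lift the section of the corresponding twist of $\GL_n/\calG$; compare \cite[\S2.1]{BC22}.
\end{proof}

If $T$ is strictly totally disconnected, the inclusion of a connected component $\Spa(C,C^+)$ is a strict closed immersion. So Lemma \ref{lifting} spreads trivializations from a component to an open and closed neighborhood. Over such a $T$, vector bundles of constant rank over a compact $J$ are free, and $\calG$-torsors on the divisor $\xi^m=0$ are trivial. For the latter, note that over a component this divisor is an Artinian scheme with algebraically closed residue fields.

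\subsection{Factorizations}
In the next lemma, maps of Banach algebras do not increase norms. Part (2) is a form of Cartan's lemma.

\begin{lemma}\label{cartan}
Let $B$ be one of the Banach rings of \S\ref{notation}, and let $H\subseteq\GL_{n,B}$ be a smooth closed subgroup scheme with Lie algebra $\frakh$.
\begin{enumerate}
\item There is $c>1$ with the following property. For Banach $B$-algebras $B'$ there are functorial inverse bijections $\exp$ and $\log$ between
\[\{v\in\frakh_{B'}:\|v\|<1/c\}\quad\text{and}\quad\{g\in H(B'):\|g-1\|<1/c\},\]
and $\|\exp(v)-1-v\|\le c\|v\|^2$.
\item Let $B_1\to B_3\leftarrow B_2$ be maps of Banach $B$-algebras, compatible with closed ideals $\fraka_i\subseteq B_i$. Suppose that each $f\in\fraka_3$ is a sum $f_1+f_2$ with $f_i\in\fraka_i$ and $\|f_i\|\le c_0\|f\|$. Then there is $c'$, depending only on $H$ and $c_0$, such that each $g\in H(B_3)$ with $g\equiv1\bmod\fraka_3$ and $\|g-1\|<1/c'$ is a product $g_1g_2$ with
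\[g_i\in H(B_i),\qquad g_i\equiv1\bmod\fraka_i,\qquad\|g_i-1\|\le c'\|g-1\|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M_n(B)=\frakh\oplus\frakh'$ and accordingly $g=1+v+v'$. Put $\log g=v$. By smoothness, $H$ is defined near the unit section by an equation $v'=P(v,v')$, where $P$ is a polynomial map without terms of degree less than $2$. The contraction principle solves this uniquely for small $v$, which proves (1).

By functoriality, $\exp$ and $\log$ respect congruences modulo closed ideals. For (2), write $\log g=v_1+v_2$ using the hypothesis and the projection to $\frakh$. Then $\exp(v_1)^{-1}g\exp(v_2)^{-1}=1+O(\|g-1\|^2)$. Iterate and pass to the limit.
\end{proof}

\begin{lemma}\label{birkhoff}
Let $T=\Spa(C,C^+)$ be a geometric point, $r$ a radius, and $u=\pi/[\varpi_r]$. Let $\Sigma\subseteq\GL_n(B_{[r,1)})$ be the group generated by $\GL_n(\bbW(C^+))$ and the matrices $\diag(u-[a],1,\dots,1)$ with $|a|<1$. For every $g\in\GL_n(B_r)$ and $0<\delta<1$ there are $s\in\Sigma$ and $\gamma\in\GL_n(B_{[0,r]})$ with $|s^{-1}g\gamma-1|_r<\delta$.
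\end{lemma}
\begin{proof}
Put $B=B_{[0,r]}$. Choose $g'\in M_n(B[1/u])$ with $|g'g^{-1}-1|_r<\delta$. We claim that $g'B^n=sB^n$ for some $s\in\Sigma$.

After multiplying by a power of $u$ we may assume $g'B^n\subseteq B^n$. Since $\det g'$ is a unit in $B_r$, the quotient has finite length and is supported at points $u=[a]$ with $|a|<1$. A submodule of colength one at such a point is the preimage of a hyperplane in $(C^\sharp)^n$, where $C^\sharp$ is the residue field. The group $\GL_n(\bbW(C^+))$ surjects onto $\GL_n(C^{\sharp+})$, which acts transitively on hyperplanes. Induction on the length proves the claim.

Thus $g'\gamma=s$ for some $\gamma\in\GL_n(B)$. Then $s^{-1}g\gamma=s^{-1}(gg'^{-1})s$, and $|s^{\pm1}|_r\le1$.
\end{proof}

\subsection{Bounded models}
For parahoric $\calG$ one can use extension theorems for torsors on the punctured spectrum of $\bbW(O_C)$. The following weaker statement holds for every $\calG$.

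\begin{proposition}\label{bounded}
A shtuka $(\calP,\Phi)$ over a geometric point $\Spa(C,O_C)$ comes from a $\calG$-torsor $P$ on $\Spec\bfA$. One can choose $P$ so that the associated module of rank $n$ is free and the matrix of $\Phi$ lies in $\GL_n(\bfA[1/\xi])$.
\end{proposition}
\begin{proof}
Fix a radius $r>1/q$. First let $\calV$ be a shtuka of vector bundles. The bundle $\sigma(\calV)$ has a basis in which Frobenius is a constant matrix \cite[Theorem II.2.14]{FS21}. Compare it over $[r,r]$ with a basis of $\calV$ over $[0,r]$. Lemmas \ref{birkhoff}, \ref{cartan}(2) and \ref{additive}(1) give
\[\GL_n(B_r)=\GL_n(B_{[r,1)})\cdot\GL_n(B_{[0,r]}).\]
So $\calV$ has a global basis in which $\Phi^{\pm1}$ is bounded over $[r,1)$. In this basis $\xi^k\Phi^{\pm1}$ has entries in $\bfA$ for some $k$. Let $M(\calV)$ be the $\bfA$-span of the basis.

The matrix $f$ of a map of shtukas in such bases satisfies $f\Phi_1=\Phi_2\varphi(f)$. For $s$ near $1$ this gives
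\[|f|_s^q=|\varphi(f)|_{s^q}\le c|f|_{s^q}\le c|f|_s\]
with $c$ independent of $s$. So $f$ is bounded. It follows that $M$ is independent of the basis and is a tensor functor. If $M$ is exact, then $V\mapsto M(\calP(V))$ is the required torsor.

By duality and a count of ranks, it suffices to show that $M$ preserves surjections. For a surjection $\calV\to\calW$ with $\calW$ of rank $j$, pass to $\bigwedge^j\calV\otimes\det\calW^\vee\to\calO$. This reduces us to a surjection $\lambda:\calV\to\calO$ onto the trivial shtuka. Put
\[\psi(v)=\varphi^{-1}(\xi^k\Phi^{-1}v),\qquad\theta=\varphi^{-1}(\xi)^k.\]
From $\lambda\Phi=\varphi(\lambda)$ we get $\lambda\psi(v)=\theta\varphi^{-1}(\lambda v)$.

The ring $\bfA/\pi\theta$ is Artinian, and $\lambda$ is nonzero at each of its points. So $\lambda v_0=1-\pi\theta f$ for some $v_0\in M(\calV)$ and $f\in\bfA$. The map $v\mapsto v_0+\pi f\psi(v)$ is a $\pi$-adic contraction. Since $\|\psi(v)\|\le c\|v\|^{1/q}$ for a constant $c$, it preserves every large closed ball in $M(\calV)$. These balls are $\pi$-adically complete, so there is a fixed point $v\in M(\calV)$. It satisfies
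\[\lambda v-1=\pi f\theta\,\varphi^{-1}(\lambda v-1).\]
Hence $\lambda v-1$ is divisible by every power of $\pi$, and $\lambda v=1$.
\end{proof}

\section{Representability}\label{representability}

Let $S$ be strictly totally disconnected. Fix legs $S\to(\Spd O_E)^I$, a point $\calE\in\Bun_G(S)$, and radii $1/q<\rho_0<\rho<\rho_1$. Let $\Sht_{\le N}(\calE)\to S$ classify shtukas with these legs and with modification in $\Gr_{\le N}$, together with an isomorphism $\iota:\sigma(\calP,\Phi)\simeq\calE$. By Frobenius, $\iota$ extends uniquely to an equivariant isomorphism $\calP\simeq\calE$ over $[\rho_0,1)$.

Let $\Lat=\Lat_\calG$ be the v-sheaf over $S$ of pairs $(\calP,\iota)$, where $\calP$ is a $\calG$-torsor on $\calY_T$ and $\iota:\calP\simeq\calE$ is an isomorphism over $[\rho,1)$. By gluing, this is the same as a torsor over $[0,\rho]$ with an isomorphism to $\calE$ over $[\rho,\rho]$. Since $\varphi^*\calE=\calE$, pullback by Frobenius gives a map $\varphi^*:\Lat\to\Lat$. Note that $\varphi^*\iota$ is defined over the larger interval $[\rho^q,1)$.

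\begin{lemma}\label{lat}
The map $\Lat_\calG\to S$ is partially proper, and $\Lat_\calG\to\Lat_{\GL_n}$ is a locally closed immersion. Moreover, $\Sht_{\le N}(\calE)$ is closed in $\Lat_\calG$ and is the preimage of the corresponding subsheaf of $\Lat_{\GL_n}$.
\end{lemma}
\begin{proof}
Two points agree if and only if $(\iota_2^{-1}\iota_1)^{\pm1}$ extend over $[0,\rho]$ as maps of vector bundles. This is a closed condition by Lemma \ref{additive}(2). The valuative criterion holds because the rings $B_J$ do not depend on $A^+$.

A point of $\Lat_{\GL_n}(T)$ gives a twist $Q$ of $\GL_n/\calG$ over $B_{[0,\rho]}$, with a section over $B_\rho$. It lies in $\Lat_\calG$ if and only if this section extends. Write $Q$ as the complement of $V(f_1,\dots,f_k)$ in an affine scheme of finite type. Extending to the affine scheme is a closed condition. It then remains to ask that the $f_i$ generate the unit ideal, which is an open condition by Lemmas \ref{open} and \ref{lifting}(2).

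Finally, a point of $\Sht_{\le N}(\calE)$ satisfies $\Phi=\iota^{-1}\circ\varphi^*\iota$. So it is the same as a point of $\Lat$ for which $\xi^N(\iota^{-1}\circ\varphi^*\iota)^{\pm1}$ extend over $[0,\rho]$ on the associated vector bundles. This is a closed condition.
\end{proof}

For the rest of this section let $\calG=\GL_n$ and $Y=\Sht_{\le N}(\calE)$. We write $\calV$ for the vector bundle underlying a point of $Y$.

\subsection{Spatiality}

\begin{proposition}\label{spatial}
$Y$ is a locally spatial v-sheaf.
\end{proposition}
\begin{proof}
Trivialize $\calE$ over $[\rho_0,\rho_1]$. A basis of $\calV$ over $[0,\rho_1]$ then gives, through $\iota$, a matrix $g\in\GL_n(B_{[\rho_0,\rho_1]})$.

\step{Step 1: $Y$ is covered by open subsheaves that lie in quasicompact subsheaves.}
Let $Y_k\subseteq Y$ consist of the points that v-locally have a basis with $\|g^{\pm1}\|<q^k$. It is open by Lemmas \ref{open} and \ref{lifting}(2), and the $Y_k$ cover $Y$. Expanding in Laurent polynomials, we see that each entry of $[\varpi^k]g^{\pm1}$ has the form
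\[\sum_{i\ge0}x_i\Big(\frac{\pi}{[\varpi_{\rho_1}]}\Big)^i+\sum_{i\geq0}y_i\Big(\frac{[\varpi_{\rho_0}]}{\pi}\Big)^i,\qquad x_i,y_i\in\bbW(A^+).\]
Every series of this form converges in $B_\rho$, and the coefficients are parametrized by $\bbB^\bbN$. So we obtain a map $\bbB^\bbN\to M_n(B_\rho)^2$ whose image contains all the pairs $(g,g^{-1})$ in question. The closed subsheaf where the two matrices are inverse to each other maps to $\Lat$. The preimage of $Y$ in it is closed, hence quasicompact, and its image contains $Y_k$.

\step{Step 2: every quasicompact subsheaf $W\subseteq Y$ is spatial.}
It is quasiseparated by Lemma \ref{lat}. Put $u=\pi/[\varpi_{\rho_1}]$ and
\[D=\Big\{\sum_{i\ge0}[a_i]u^i:a_i\in A^+\Big\},\qquad
\calR=\bbW(A^+)[u^{\pm1}]+\{f\in B_{\rho_1}:|f|_{\rho_1}<1\}.\]
Both are rings; indeed $D$ is the image of $\bbW(A^+)[[u]]$ in $\bbW(A)$. We have
\[\calR\cap B_{[0,\rho_1]}\subseteq D\subseteq B_{[0,\rho]}.\]
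For the first inclusion, note that an element $f$ of the left side satisfies $u^jf\in D$ for large $j$, and that multiplication by $u$ only shifts the coefficients. The group sheaf $\GL_n(D)$ is a rational subset of $\bbB^\bbN$, since a matrix over $D$ is invertible exactly when its constant term is.

Choose a surjection $T\to W$ with $T$ strictly totally disconnected. On each component of $T$, Lemma \ref{birkhoff} gives a basis with $|s^{-1}g-1|_{\rho_1}<1$ for some $s\in\Sigma$. The basis, the factors of $s$, and the inequality spread to an open and closed neighborhood. So over $T$ there is a basis with $g\in\GL_n(\calR)$. Its two pullbacks to $T\times_WT$ differ by an element of $\GL_n(D)$. Hence its $\GL_n(D)$-orbit, in the sheaf of bases over $[0,\rho]$, descends to a $\GL_n(D)$-torsor $\widetilde W\to W$. This map is qcqs, surjective and open.

A point of $\widetilde W$ is determined by its matrix $g$ over $[\rho_0,\rho]$. That matrix is determined by its values at the infinitely many points $\pi=[\varpi_r]$, for radii $r\in[\rho_0,\rho]$. So the quasicompact sheaf $\widetilde W$ injects into a countable product of closed discs over untilts of $S$. It is therefore a spatial diamond \cite[Proposition 11.20, Lemma 11.22]{Sch17}. The images of its quasicompact open subsheaves form a basis of quasicompact open subsheaves of $W$.
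\end{proof}

\subsection{Points}

\begin{proposition}\label{diamond}
$Y$ is a locally spatial diamond, and $\dimt(Y/S)<\infty$.
\end{proposition}
\begin{proof}
A spatial v-sheaf is a diamond if each of its points is in the image of a quasi-pro-\'etale map from a geometric point \cite[Theorem 12.18]{Sch17}. For $y\in|Y|$ we construct such a map, with source of bounded $\dimt$ over $S$. Here ``bounded'' means in terms of $n$, $N$, $|I|$ and the Harder--Narasimhan slopes of $\calE$, which are bounded on $S$. So we may replace $S$ by a connected component $\Spa(C,C^+)$.

Represent $y$ by a shtuka $\calV$ over a geometric point $\Spa(K,K^+)$. Put $h=n!$ and let $F$ be the $h$-th iterate of the Frobenius of $\calV$. Let $M$ be the completion of $\calV$ along $\pi=0$, a free $\bbW(K)$-module. Let $\calK=\bigcup_rB_{[0,r]}[1/\pi]$ be the field of meromorphic germs at $\pi=0$, and put $V=\calV\otimes\calK$.

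\step{Step 1: eigenvectors.}
The slopes $a_1\ge\dots\ge a_n$ of $F$ on $M[1/\pi]$ are bounded integers. There are a bounded integer $c$ and vectors $e_i\in M$ with
\begin{equation}\label{eigen}
Fe_i=\pi^{a_i}e_i,\qquad\pi^cM\subseteq\langle e_1,\dots,e_n\rangle.
\end{equation}
This is the boundedness statement of \cite[Chapter 2]{RZ96}, and we recall the argument. The operator $F'=\pi^{a_1}F^{-1}$ has non-negative slopes, so it preserves the lattice $\sum_{i<n}F'^iM$ \cite[Lemma 9]{Zin01}. This lattice is at bounded distance from $M$. Its part of slope zero splits off and is spanned by fixed vectors. Now use induction on the rank.

We claim that the vectors
\[\omega_i=e_i\wedge\bigwedge_{a_j>a_i}e_j\]
converge over $[0,r]$ for some radius $r$. This is de Jong's reverse filtration \cite[Proposition 5.5]{dJ98}. Indeed, $\omega_i$ is an eigenvector of the largest slope in an exterior power of $M$. In a suitable basis of that exterior power of $V$, a multiple $v$ of $\omega_i$ by a power of $\pi$ is integral and satisfies $v=\Psi\varphi^{-h}(v)$, where $\Psi$ is a matrix over some $B_{[0,r]}$. The truncations of $v$ modulo powers of $\pi$ then satisfy $|v|_r\le|\Psi|_r|v|_r^{1/q^h}$. So they are uniformly bounded, and $v$ converges on every smaller disc.

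Shrink $r$ so that $(0,r]$ contains no leg and no pole of $F^{\pm1}$.

\step{Step 2: a map to a finite-dimensional diamond.}
Let $Y'\to Y$ be the v-sheaf of tuples $(e_i)$ in the completion of $\calV$ along $\pi=0$ that satisfy \eqref{eigen} and for which the $\omega_i$ converge over $[0,r]$. It is separated, and $y$ lifts to it.

By Frobenius, $\iota$ extends to a meromorphic isomorphism $\calV\dashrightarrow\calE$ over $(0,1)$. Its zeros and poles have bounded order and lie in the Frobenius orbits of the legs. To a point of $Y'$ we attach:
\begin{enumerate}
\item[(a)] the completion of $\calV$ at each leg with $\pi\neq0$, as a modification of $\calE$;
\item[(b)] the lattice $M\subseteq\bbW(A)[1/\pi]^n$, written in the basis $(e_i)$;
\item[(c)] the values in $\bigwedge\calE$ of the $\omega_i$ at $k$ fixed classical points over $(0,r]$.
\end{enumerate}
The points in (c) are chosen in distinct Frobenius orbits, away from those of the legs, and $k$ is a bounded number specified below. This gives a map $Y'\to P$, where $P$ is a product of bounded $B^+_{\rm dR}$-Grassmannians for $\GL_n$, a bounded Witt vector Grassmannian, and affine spaces over untilts of $S$. So $P$ is a locally spatial diamond of bounded $\dimt$ over $S$ \cite[Lectures 19--20]{SW20}, \cite[\S VI.2]{FS21}.

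\step{Step 3: $Y'\to P$ is injective.}
By separatedness it suffices to treat two geometric points $(\calV,e)$ and $(\tilde\calV,\tilde e)$ with the same image. By (a) and Frobenius, $\alpha=\tilde\iota^{-1}\iota$ is an isomorphism over $(0,1)$.

The restriction of $\tilde\calV$ to $(0,r]$ defines a bundle on the Fargues--Fontaine curve. It is a bounded modification of $\calE$, so it has bounded slopes. Both $\alpha(\omega_i)$ and $\tilde\omega_i$ are sections of a bounded twist of an exterior power of this bundle, on the degree $h$ cover of the curve. A nonzero section of a bundle with all slopes less than $k$ has fewer than $k$ zeros. We choose $k$ accordingly. Then (c) gives $\alpha(\omega_i)=\tilde\omega_i$.

The $\omega_i$ are defined over $\calK$. By descending induction on $a$, so are the subspaces $\langle e_i:a_i\geq a\rangle$ and the classes of the $e_i$ in the graded pieces. Lift these classes to a basis of $V$, and do the same for $\tilde V$. In these bases $F$ and $\tilde F$ are block upper triangular with diagonal entries $\pi^{a_i}$, and $\alpha$ is block unipotent.

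We show by induction on the distance to the diagonal that each entry $f$ of $\alpha$ lies in $\calK$. The relation $\alpha F=\tilde F\alpha$ and the induction hypothesis give $f-\pi^a\varphi^h(f)\in\calK$ with $a>0$. With $Q=q^h$, it follows that
\[|f|_{s^Q}\le\max(|f|_s^Q,\ s^{-jQ})\]
for some integer $j$ and all $s\le s_0$. Enlarge $j$ so that $|f|_{s_0}\le s_0^{-j}$. Then $|\pi^jf|_s\le1$ for $s=s_0,s_0^Q,s_0^{Q^2},\dots$, and $f\in\calK$ by Lemma \ref{additive}(3).

So $\alpha$ induces an isomorphism of isocrystals $M[1/\pi]\simeq\tilde M[1/\pi]$. In the eigenbases it is block diagonal and block unipotent, so $\alpha(e_i)=\tilde e_i$. By (b), $\alpha(M)=\tilde M$. Thus $\alpha$ extends to an isomorphism over $\pi=0$, and the two points agree.

\step{Step 4.}
Choose a quasi-pro-\'etale map from a geometric point $T_1$ to $P$ whose closed point goes to the image of our lift of $y$. This lift factors through a v-cover of $T_1$. So $T_1\to P$ factors through the subsheaf $Y'$, and $T_1\to Y'$ is quasi-pro-\'etale. Moreover, $\dimt(T_1/S)$ is bounded.

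The map $T_1\to Y$ is separated and representable in spatial diamonds, because $Y\to S$ is separated. Let $t$ be a geometric point of $Y$. The solutions of $Fe_i=\pi^{a_i}e_i$ over $t$ form a finite-dimensional $E$-vector space $V_0$, and $Y'\times_Yt$ is a subsheaf of $\underline{V_0}\times t$. So $T_1\times_Yt$ is quasi-pro-\'etale over a quasicompact subsheaf of $\underline{V_0}\times t$, and hence pro-\'etale over $t$. By the fiberwise criterion \cite[Proposition 13.6]{Sch17}, $T_1\to Y$ is quasi-pro-\'etale.
\end{proof}

\section{The stack of shtukas}

We keep the setting of \S\ref{representability}, with $\calG$ arbitrary again. Let $Z$ be a bound of level $m$, fix $z\in Z(S)$ over the given legs, and put $d=m|I|\dim G$.

Let $\Lat'$ classify points $(\calQ,\iota)$ of $\Lat$ with a trivialization $\tau$ of $\calQ$ modulo $\xi^m$. There are two maps
\[p_1,p_2:\Lat'\to\Lat.\]
The map $p_1$ forgets $\tau$. To define $p_2$, lift $\tau$ to a trivialization on the completion along $\xi=0$, and modify $\calQ$ by $z$ using Beauville--Laszlo gluing. The result does not depend on the lift, because $Z$ has level $m$. The group $\Aut(\calE)(B_\rho)$ acts on $\Lat$ and $\Lat'$ by changing the gluing over $[\rho,\rho]$, and $p_1$ and $p_2$ are equivariant.

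A point in the fiber of $(\sigma,\epsilon)$ over $(\calE,z)$ is a shtuka with an isomorphism $\iota$ and a trivialization of $\calQ=\varphi^*\calP$ modulo $\xi^m$, such that $\calP$ is the modification of $\calQ$ by $z$. So this fiber is
\begin{equation}\label{fiber}
X=\{y\in\Lat':p_1(y)=\varphi^*p_2(y)\}.
\end{equation}

\begin{lemma}\label{fdcs}
The maps $\Sht_{\le N}(\calE)\to S$ and $X\to S$ are partially proper and fdcs.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lat} and Proposition \ref{diamond}. The map $p_1$ is an $L^m\calG$-torsor that is trivial over strictly totally disconnected spaces. So it is partially proper and fdcs. Since $\Lat$ is separated, $X$ is closed in the pullback of $p_1$ along $\varphi^*:\Sht_{\le N}(\calE)\to\Lat$.
\end{proof}

\subsection{Extending shtukas}

\begin{proposition}\label{extension}
$X$ has the extension property over $S$.
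\end{proposition}
\begin{proof}
Let $T_0\to T$ be a strict closed immersion and $y_0\in X(T_0)$. We freely replace $T$ by rational neighborhoods of $T_0$. By Lemma \ref{lifting}, $y_0$ extends to some $y\in\Lat'(T)$: first extend the torsor over $[0,\rho]$, then $\iota$ and $\tau$.

Put $\calP=p_2(y)$ and $\calQ'=\varphi^*\calP$. The points $p_1(y)$ and $\calQ'$ of $\Lat$ agree over $T_0$. Extending this isomorphism of torsors over $[0,\rho]$, we get
\[\calQ'=\gamma\cdot p_1(y),\qquad\gamma\in\Aut(\calE)(B_\rho(T)),\qquad\gamma|_{T_0}=1.\]
Let $H=\Aut(\calQ')$ over $B_{[0,\rho]}(T)$. Over $[\rho^q,\rho]$ we identify it with $\Aut(\calE)$ by $\varphi^*\iota$. Frobenius of $\calE$ then gives a map $\varphi:H(B_\rho)\to H(B_{\rho^q})$.

It suffices to find $h\in H(B_{[\rho^q,\rho]})$ and $k\in H(B_{[0,\rho^q]})$, both equal to $1$ over $T_0$, such that
\begin{equation}\label{equation}
\varphi(h\gamma)=hk\quad\text{in }H(B_{\rho^q}).
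\end{equation}
Indeed, $\varphi^*(h\gamma\cdot\calP)$ is obtained by gluing $\calQ'|_{[0,\rho^q]}$ to $\calE$ with $\varphi(h\gamma)=hk$. The factor $k$ is an automorphism of $\calQ'|_{[0,\rho^q]}$, and $h$ extends over $[\rho^q,\rho]$. So
\[\varphi^*(h\gamma\cdot\calP)=h\cdot\calQ'=h\gamma\cdot p_1(y).\]
Thus $h\gamma\cdot y$ lies in $X(T)$ and extends $y_0$.

We apply Lemma \ref{cartan}(2) to $B_{[\rho^q,\rho]}\to B_{\rho^q}\leftarrow B_{[0,\rho^q]}$ and the ideals of functions vanishing over $T_0$. Its hypothesis holds with $c_0=q$. To see this, let $f$ vanish over $T_0$ and write $f=f_++f_-$ as in Lemma \ref{additive}(1). Over $T_0$ the functions $f_+$ and $-f_-$ glue to a function over $[0,\rho]$. Lift it by Lemma \ref{lifting}(1), subtract the lift from $f_+$, and add it to $f_-$.

Embed $H$ in a general linear group by writing the module associated with $\calQ'$ as a summand of a free module. By semilinearity there is a constant $c$ with
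\[\|\varphi(g)-\varphi(g')\|\le c\|g-g'\|^q.\]
Neither $c$ nor the constant $c'$ of Lemma \ref{cartan} changes when $T$ shrinks, while $\|\gamma-1\|$ becomes arbitrarily small.

Start with $h_0=k_0=1$. Given $h_j$ and $k_j$, factor the error
\[e_j=h_j^{-1}\varphi(h_j\gamma)k_j^{-1}=a_jb_j\]
by Lemma \ref{cartan}(2), and put $h_{j+1}=h_ja_j$ and $k_{j+1}=b_jk_j$. Then $\varphi(h_j\gamma)=h_{j+1}k_{j+1}$, so
\[\|e_{j+1}-1\|\le\|\varphi(h_{j+1}\gamma)-\varphi(h_j\gamma)\|\le c\,(c'\|e_j-1\|)^q.\]
If $\|\gamma-1\|$ is small, the sequences $h_j$ and $k_j$ converge to a solution of \eqref{equation}. All their terms equal $1$ over $T_0$.
\end{proof}

\subsection{Local cohomology}

\begin{proposition}\label{local}
If $S=\Spa(C,O_C)$ and $x\in X(S)$, then $R\Gamma_x(X,\Lambda)\simeq\Lambda[-2d]$.
\end{proposition}
\begin{proof}
Let $X'=p_1^{-1}(p_1(x))\subseteq\Lat'$. It is isomorphic to $L^m\calG$, so $R\Gamma_x(X',\Lambda)\simeq\Lambda[-2d]$. We compare $X$ with $X'$, and omit $\Lambda$ from the notation. Below, $\delta$ and $\eta$ are sufficiently small integral powers of $q$, and $c$ is a fixed large power of $q$.

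\step{Step 1: two torsors.}
Let $(\calP,\Phi)$ be the shtuka given by $x$, and let $P$ be its model from Proposition \ref{bounded}. Put $H=\Aut(\varphi^*P)\subseteq\GL_{n,\bfA}$. Define sheaves of groups $\Omega_\delta\supseteq\Gamma_\delta\supseteq\Gamma'_\delta$ over $S$ by
\begin{align*}
\Omega_\delta&=\{g\in H(B_{[\rho,1)}):\|g-1\|\le\delta\},\\
\Gamma_\delta&=\{g\in H(\bfA):\|g-1\|\le\delta\},\\
\Gamma'_\delta&=\{g\in\Gamma_\delta:g\equiv1\bmod\xi^m\}.
\end{align*}
Over $[\rho,1)$ we have $H=\Aut(\calE)$, so $\Omega_\delta$ acts on $\Lat$ and $\Lat'$. The stabilizer of $p_1(x)$ is $\Gamma_\delta$, and the stabilizer of $x$ is $\Gamma'_\delta$.

Frobenius of $\calE$ acts on $H(B_{[\rho,1)})$ by $\phi(g)=\varphi(\Phi g\Phi^{-1})$. As $\Phi^{\pm1}$ is bounded over $[\rho,1)$, we have
\begin{equation}\label{contract}
\phi(\Omega_\delta)\subseteq\Omega_{c\delta^q}.
\end{equation}
So the Lang map $\lambda(g)=\phi(g)^{-1}g$ is an automorphism of the sheaf of sets $\Omega_\delta$. Its inverse sends $u$ to the convergent product $\cdots\phi^2(u)\phi(u)u$.

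Since $\varphi^*p_2(gx)=\phi(g)\,p_1(x)$, equation \eqref{fiber} shows that $gx\in X$ if and only if $\lambda(g)\in\Gamma_\delta$. Also $gx\in X'$ if and only if $g\in\Gamma_\delta$. Put $X_\delta=X\cap\Omega_\delta x$ and $X'_\delta=X'\cap\Omega_\delta x$, where $\Omega_\delta x$ is the sheaf-theoretic orbit. We obtain two $\Gamma'_\delta$-torsors
\[a:\Gamma_\delta\to X_\delta,\quad u\mapsto\lambda^{-1}(u)x,\qquad\qquad a':\Gamma_\delta\to X'_\delta,\quad u\mapsto ux.\]
An element $w\in\Gamma'_\delta$ acts by $u\mapsto\phi(w)^{-1}uw$ for the first torsor, and by $u\mapsto uw$ for the second.

For such $w$ we have $wx=x$, so $\lambda(w)\in\Gamma_\delta$ and hence $\phi(w)\in\Gamma_\delta$. By \eqref{contract}, $\phi(w)\in\Gamma_{c\delta^q}$. It follows that
\begin{equation}\label{key}
a^{-1}(X_\eta)=\Gamma_\eta\Gamma'_\delta=a'^{-1}(X'_\eta)\qquad\text{if }c\delta^q\le\eta\le\delta.
\end{equation}

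\step{Step 2: topology.}
The Teichm\"uller coordinates of $g-1$ identify $\Gamma_\delta$ with a closed subsheaf of $T\mapsto(A^\circ)^\bbN$. The latter is the canonical compactification of $\bbB^\bbN$, so $\Gamma_\delta$ is proper over $S$. Hence $X_\delta\subseteq X$ and $X'_\delta\subseteq X'$ are closed. Since $\bigcap_\delta\Gamma_\delta=\{1\}$ and the fibers of $a$ and $a'$ are quasicompact, we have $\bigcap_\delta X_\delta=\{x\}=\bigcap_\delta X'_\delta$.

Let $O\subseteq\Lat'$ be the orbit of $x$ under $\{g\in H(B_\rho):|g-1|_\rho<q\eta\}$. We claim that $O$ is open. For $y\in\Lat'(T)$, the elements $g\in H(B_\rho)$ with $gx=y$ correspond to isomorphisms of torsors over $[0,\rho]$ with a prescribed reduction modulo $\xi^m$. By Lemma \ref{lifting}(2) they form a sheaf with the extension property over $T$. The inequality defines an open subsheaf of it, so Lemma \ref{open} proves the claim.

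Apply Lemma \ref{cartan}(2) to $B_{[\rho,1)}\to B_\rho\leftarrow B_{[0,\rho]}$, with the ideal $(\xi^m)$ in the last ring and the unit ideal in the others. Its hypothesis follows from Lemma \ref{additive}(1) applied to $\xi^{-m}f$. The second factor in the resulting factorization fixes $x$. So
\begin{equation}\label{sandwich}
\Omega_\eta x\subseteq O\subseteq\Omega_{c\eta}x.
\end{equation}

\step{Step 3: acyclicity.}
The formula $(t,w)\mapsto\exp([t]\log w)$ defines a map $\bbB^1\times\Gamma'_\delta\to\Gamma'_\delta$. It is the identity at $t=1$ and constant at $t=0$. By homotopy invariance for $\bbB^1$, we get $R\Gamma(W\times_S\Gamma'_\delta)=R\Gamma(W)$ for every v-sheaf $W$ over $S$. By v-descent, pullback along any $\Gamma'_\delta$-torsor is an isomorphism on cohomology. The same then holds for cohomology with support in a closed subsheaf of the base.

\step{Step 4: comparison.}
Suppose that $c\delta^q\le\eta\le\delta/c$. By \eqref{sandwich}, $X_\delta$ contains an open neighborhood of $X_\eta$ in $X$, and likewise for $X'$. Excision, Step 3 and \eqref{key} show that the pullback maps
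\[R\Gamma_{X_\eta}(X)\xrightarrow{\ a^*\ }R\Gamma_{\Gamma_\eta\Gamma'_\delta}(\Gamma_\delta)\xleftarrow{\ a'^*\ }R\Gamma_{X'_\eta}(X')\]
are isomorphisms. The resulting isomorphism of the outer terms does not depend on $\delta$, because $a$ and $a'$ are compatible with shrinking $\delta$.

For small $\eta$, the choice $\delta=c\eta$ is allowed for both $\eta$ and $\eta/q$. So these isomorphisms commute with the transition maps for $\eta=q^{-j}$. The complements of the $X_\eta$ form an increasing open cover of $X\setminus\{x\}$, and likewise for $X'$. Therefore
\[R\Gamma_x(X)=R\varprojlim_\eta R\Gamma_{X_\eta}(X)\simeq R\varprojlim_\eta R\Gamma_{X'_\eta}(X')=R\Gamma_x(X').\qedhere\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
All the properties can be checked after base change to a strictly totally disconnected space $S$ \cite[Proposition 13.4, Definition 23.8]{Sch17}. For (1), this base change is a closed subsheaf of $\Sht_{\le N}(\calE)$, so Lemma \ref{fdcs} applies.

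For (2), an $L^m\calG$-torsor on $S$ is the same as a $\calG$-torsor on the divisor $\xi^m=0$, by v-descent for vector bundles on that divisor \cite[Proposition VI.1.4]{FS21}. Such a torsor is trivial. So every map $S\to\Bun_G\times[L^m\calG\backslash Z]$ comes from a pair $(\calE,z)$, and the base change of $(\sigma,\epsilon)$ is the sheaf $X$ of \eqref{fiber}. It is partially proper and fdcs by Lemma \ref{fdcs}. Propositions \ref{extension} and \ref{local} verify the hypotheses of Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The stack $\Bun_G$ is a cohomologically smooth Artin v-stack \cite[Theorem IV.1.19]{FS21}. So (1) follows from Theorem \ref{main}(1) and \cite[Proposition IV.1.8]{FS21}.

The pullback of $Z\to[L^m\calG\backslash Z]$ to $\Sht_{\calG,Z}$ is a cohomologically smooth cover of dimension $m|I|\dim G$. By Theorem \ref{main}(2), its total space is smooth of the same dimension over $\Bun_G\times Z$. For fdcs maps, local acyclicity and smoothness can be tested on smooth covers of the source \cite[Proposition IV.2.13]{FS21}, \cite[Proposition 23.13]{Sch17}. This gives (2) and (3).

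The map $\Sht_{\calG,Z}(b)\to[L^m\calG\backslash Z]$ is cohomologically smooth by base change. The same holds for $\Sht_{\calG,Z}\times_{\Bun_G}U$, where $U$ is a smooth chart of $\Bun_G$. Thus (4) follows from smooth base change \cite[Proposition 23.16]{Sch17}.
\end{proof}

\section{Formal neighborhoods in the non-minuscule case}

Let $E=\bbQ_p$ and let $C$ be an algebraically closed perfectoid field over $\overline\bbF_p$. Let $\bbD$ be the sheaf of multiplicative groups $T\mapsto1+A^{\circ\circ}$, so that $\bbD\simeq\Spd\overline\bbF_p[[t^{1/p^\infty}]]$. It is a sheaf of $\bbQ_p$-vector spaces. Choose $\zeta_1,\zeta_2\in\bbD(C)$ that are linearly independent over $\bbQ_p$.

\begin{lemma}\label{fourier}
A function in $\calO^+(\bbD^2_C)$ that is invariant under multiplication by $(\zeta_1,\zeta_2)$ is constant.
\end{lemma}
\begin{proof}
Let $\varpi\in C$ be a pseudo-uniformizer. The functions $u_1^{a_1}u_2^{a_2}$, for $(a_1,a_2)\in\bbQ_p^2$, identify $\calO^+(\bbD_C^2)$ with the limit of group rings
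\[\varprojlim_j\,(O_C/\varpi^j)[\bbQ_p^2/p^j\bbZ_p^2].\]
So a function is determined by an $O_C$-valued measure $\nu$ on the compact open subsets of $\bbQ_p^2$. Translation by $(\zeta_1,\zeta_2)$ multiplies $\nu$ by the continuous character $\chi(a_1,a_2)=\zeta_1^{a_1}\zeta_2^{a_2}$. This is clear for Dirac measures, whose span is dense.

By independence, $\chi-1$ vanishes only at $0$. So it has a continuous $C$-valued inverse on every compact open set that does not contain $0$. If $(\chi-1)\nu=0$, then $\nu$ vanishes on all such sets. Hence it is a multiple of the Dirac measure at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $u\in\bbD(T)$, the series $\log[u]$ converges over $(0,1)$ and satisfies $\varphi(\log[u])=p\log[u]$. For $(v_1,v_2,u_1,u_2)\in\bbD^4(T)$ put
\[f=\log[v_2]\log[u_1]-\log[v_1]\log[u_2],\qquad g=\begin{pmatrix}1&f\\0&1\end{pmatrix}.\]
Then $\varphi(f)=p^2f$, so $gb=b\varphi(g)$. That is, $g$ is an automorphism of $\calE_b$. Letting it act on $x$ gives a map from $\bbD^4$ to the special fiber of $\Sht_{\calG,\mu}(b)$.

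The source is the v-sheaf of an affine formal scheme whose reduced locus is one point, and this point maps to $x$. By functoriality of specialization, the map lands in the formal neighborhood of $x$. Setting $(v_1,v_2)=(\zeta_1,\zeta_2)$ gives a map $\kappa$ from $\bbD_C^2$ to the special fiber of this neighborhood. The formula for $f$ shows that $\kappa$ is invariant under multiplication by $(\zeta_1,\zeta_2)$.

The map $\kappa$ is not constant. We have $\kappa(1,1)=x$, while at $(\zeta_1,1)$ the function $f=\log[\zeta_1]\log[\zeta_2]$ is nonzero. If $gx=x$, then $f$ would extend over $p=0$. This would give a nonzero element of $\bbW(C)$ with $\varphi(f)=p^2f$, which is impossible.

On the other hand, the special fiber of $\calM_{\calG,\mu}$ is the v-sheaf of a Schubert variety in the Witt vector affine Grassmannian \cite{AGLR22}. The special fiber of the formal neighborhood of a closed point lies in $\Spd(R,R)$, where $\Spec R$ is an affine open neighborhood of that point. A map $\bbD_C^2\to\Spd(R,R)$ is a ring map $R\to\calO^+(\bbD_C^2)$. If it is invariant under $(\zeta_1,\zeta_2)$, it is constant by Lemma \ref{fourier}. So the two formal neighborhoods have non-isomorphic special fibers.
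\end{proof}

\end{document}
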